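\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\algbox}[1]{\par\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}

\begin{document}

\title{Deterministic Gossip via Palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $k$-local broadcast problem every node of an unknown network must learn
the rumors of all nodes within distance $k$, while placing at most one call per
round. Haeupler [SODA'13] solved this problem deterministically in
$2(k\log n+\log^2 n)$ rounds.\footnote{As in his paper, $\log n$ stands for
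$\lceil\log_2 n\rceil$.} His proof embeds binomial trees in the network,
pipelines rumors along them, and runs the calls in two different orders to keep
knowledge symmetric.

\smallskip

We give a proof that needs neither the trees nor the second order. It rests on
the fact that the schedule $i,\dots,1,1,\dots,i$ is a palindrome. Two nodes
therefore hear from each other exactly when the sets they reach in its first
half intersect, and a call to an unheard neighbor unites two disjoint sets of
this kind. Each of these statements takes a few lines to prove. The algorithm
also becomes shorter, and it runs in $\log^2 n+(2k-1)\log n$ rounds.
\end{abstract}

\section{Introduction}

A gossip algorithm spreads information through a network under the restriction
that each node calls at most one neighbor per round. Calling neighbors at
random works well if the network is well connected, but it is slow to cross a
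bottleneck. The \emph{local broadcast} problem isolates this difficulty: every
node has to hear, directly or indirectly, from all of its neighbors, although
it has time to call only a few of them.

\smallskip

Haeupler~\cite{H} showed that this needs no randomness. In his algorithm each
node repeatedly links to an arbitrary neighbor it has not heard from, and the
links chosen so far are then replayed. The purpose of this paper is to give a
shorter explanation of why $\log n$ links per node are enough.

\subsection{Our Results}

We prove the main theorem of~\cite{H}, with a slightly better running time.

\begin{theorem}\label{thm:main}
For every $k\ge1$, a deterministic gossip algorithm solves the $k$-local
broadcast problem on every $n$-node network in
\[
   \log^2 n+(2k-1)\log n\ \le\ 2(k\log n+\log^2 n)
\]
rounds.
\end{theorem}

Taking $k$ to be the diameter gives the bound for global broadcast.

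\begin{corollary}
On an $n$-node network of diameter $D\ge 1$, deterministic gossip delivers all
rumors to all nodes within $\log^2 n+(2D-1)\log n$ rounds.
\end{corollary}

The proof in~\cite{H} has four parts. An induction finds vertex-disjoint
binomial trees at a node and at its unheard neighbors (Lemma~4.2 there). A
second construction of these trees orders their edges by time (Section~5.1). A
pipelining lemma shows that the roots of intersecting trees hear from each
other (Lemma~5.2). Finally, nodes can also hear from each other when their
trees are disjoint, so the symmetry that the induction needs is obtained
separately, by adding a second pass of calls to each iteration (Theorem~5.1).

We replace the tree of a node by the set of all nodes that its rumor reaches in
half a pass. For these sets, intersection is both \emph{necessary and
sufficient} for hearing from each other (Lemma~\ref{lem:meet}). There is
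nothing to embed or to pipeline, and symmetry is automatic, so the second pass
can be deleted from the algorithm. What remains is an induction on the size of
a set (Lemma~\ref{lem:double}). No outside result is used.

\subsection{Related Work}

Uniform random gossip takes $O(\Phi^{-1}\log n)$ rounds on networks of
conductance $\Phi$~\cite{G}. Censor-Hillel, Haeupler, Kelner and
Maymounkov~\cite{CHKM} removed the dependence on $\Phi$ with a randomized
$O(\log^3 n)$-round algorithm for $1$-local broadcast. The fact that reversing a
schedule reverses the flow of information is their Reversal Lemma. They apply
it to two separate runs, and we apply it to the two halves of one run.

\smallskip

The closest work is~\cite{H} itself. Our algorithm is its Algorithm~4 without
the second pass. The rule for choosing links, the order of the calls, the idea
of bounding the number of iterations by exponential growth, and the reuse of
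the last iteration for $k>1$ are all due to Haeupler. Our contribution is the
observation that his first pass is its own reversal, and the proof that this
observation allows. Later papers use or quote his
theorem~\cite{SRG,DPRS,DMP}, and we know of no other proof of it. Growing a set
by uniting it with a disjoint one is a familiar device. It appears in union by
rank and, for balls in a spanner, in the neighborhood exchange lemma of Popova
and Tzalik~\cite{PT}.

\paragraph{Organization}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:one} contains the
algorithm for $k=1$ and its analysis. Section~\ref{sec:k} derives
Theorem~\ref{thm:main} and then treats networks of unknown size.

\section{The Gossip Model and Local Broadcast}\label{sec:model}

We work in the GOSSIP model of~\cite{CHKM,H}.

\medskip
{\noindent\bfseries Network:\ }
The network is an undirected graph with $n\ge2$ nodes. Each node starts with
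one rumor, tagged with the node's unique identifier. We identify a node with
its rumor, and write $R_v$ for the set of rumors that $v$ currently holds.

\medskip
{\noindent\bfseries Communication:\ }
Rounds are synchronous. In each round a node may call one neighbor, and it
answers all calls it receives. The two ends of a call send each other the sets
they held at the start of the round. Message size is not restricted.

\medskip
{\noindent\bfseries Initial Knowledge:\ }
A node knows its own identifier and those of its neighbors, but not the
topology. The value $\log n$ is used only as a common loop bound. The proof
in~\cite{H} also needs such a bound for $k>1$, since all nodes must agree on
which iteration is the last, and it dispenses with the bound for $k=1$.
Section~\ref{sec:unknown} dispenses with it for all $k\le\log n+1$, and for
larger $k$ at the cost of a constant factor.

\begin{definition}[$k$-Local Broadcast]
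The problem is solved once every node holds the rumors of all nodes at distance
at most $k$ from it.
\end{definition}

\section{A Palindromic $1$-Local Broadcast Protocol}\label{sec:one}

\subsection{Sweeps}

Every node $v$ will choose \emph{links} $u_1(v),u_2(v),\dots$ to some of its
neighbors. A link may be left undefined, and it is never changed afterwards.
\emph{Step $j$} is a round in which every node calls its $j$th link, if it has
one. \emph{Sweep $i$} is the sequence of $2i$ steps $i,\dots,1,1,\dots,i$.
Sweep $0$ is empty.

\algbox{Algorithm 1: {\tt Sweep}$(i)$, at node $v$\\[0.2cm]
FOR $j=i,\dots,1,1,\dots,i$\\
\hspace*{2em}call $u_j(v)$, if it is defined\\
\hspace*{2em}send $R_v$ over all outgoing and incoming calls, and add what is
received to $R_v$}

A sequence of $t$ steps \emph{carries $x$ to $y$} if there are nodes
$x=x_0,x_1,\dots,x_t=y$ such that, for each $s$, the nodes $x_{s-1}$ and $x_s$
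are equal or are the two ends of a call in the $s$th step of the sequence.
After the sequence, $y$ holds exactly the rumors previously held by the nodes
that are carried to $y$.

\begin{definition}
$S_i(v)$ is the set of nodes to which the steps $i,\dots,1$ carry $v$. In
particular $S_0(v)=\{v\}$.
\end{definition}

\begin{lemma}\label{lem:meet}
Sweep $i$ carries $u$ to $v$ if and only if $S_i(u)\cap S_i(v)\ne\emptyset$.
\end{lemma}

\begin{proof}
The sweep carries $u$ to $v$ if and only if its first half carries $u$ to some
node $y$ and its second half carries $y$ to $v$. The first condition says that
$y\in S_i(u)$. Calls are two-way and the second half is the first half
reversed, so, reading the route backwards, the second condition says that
$y\in S_i(v)$.
\end{proof}

\subsection{Choosing the Links}

All nodes run the following protocol in parallel. Because $R_v$ is reset before
each sweep, a node chooses its $i$th link among the neighbors that sweep $i-1$
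did not carry to it.

\algbox{Algorithm 2: {\tt Palindrome Gossip}, at node $v$\\[0.2cm]
$R_v=\{v\}$\\
FOR $i=1$ TO $\log n$\\
\hspace*{2em}let $u_i(v)$ be any neighbor not in $R_v$, if there is one\\
\hspace*{2em}$R_v=\{v\}$; \ {\tt Sweep}$(i)$}

\begin{lemma}\label{lem:one}
In Algorithm 2, sweep $\log n$ carries every node to all of its neighbors.
\end{lemma}

This follows from the next lemma, which says that a node's set keeps doubling
for as long as the node misses a neighbor.

\begin{lemma}\label{lem:double}
If $v$ has a neighbor $w$ with $S_i(v)\cap S_i(w)=\emptyset$, then
$|S_i(v)|\ge2^i$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear. A rumor may stay in place
during step $i$, so $S_{i-1}(x)\subseteq S_i(x)$ for every node $x$. Hence
$S_{i-1}(v)$ and $S_{i-1}(w)$ are disjoint as well. By Lemma~\ref{lem:meet},
$v$ missed $w$ in sweep $i-1$, and so it chose a link $u=u_i(v)$. It missed $u$
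too, so $S_{i-1}(v)$ and $S_{i-1}(u)$ are disjoint by the same lemma. The
induction hypothesis thus applies to both of the neighbors $v$ and $u$. Since
step $i$ carries $v$ to both $v$ and $u$, the set $S_i(v)$ contains these two
disjoint sets, and
\[
  |S_i(v)|\ \ge\ |S_{i-1}(v)|+|S_{i-1}(u)|\ \ge\ 2^{i-1}+2^{i-1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $i=\log n$. If two neighbors had disjoint sets $S_i$, each set would have
at least $2^i\ge n$ nodes by Lemma~\ref{lem:double}, which is impossible. Now
apply Lemma~\ref{lem:meet}.
\end{proof}

\section{Broadcasting over $k$ Hops}\label{sec:k}

\subsection{Repeating the Last Sweep}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\log n$. Run Algorithm 2, and then run sweep $L$ another $k-1$ times
without resetting $R_v$. By Lemma~\ref{lem:one}, each of the $k$ runs of sweep
$L$ passes everything a node holds to all of its neighbors. Every rumor
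therefore reaches all nodes within distance $k$. The number of rounds is
\[
  \sum_{i=1}^{L}2i+2L(k-1)\ =\ L^2+(2k-1)L. \qedhere
\]
\end{proof}

\subsection{Networks of Unknown Size}\label{sec:unknown}

The proof of Theorem~\ref{thm:main} is complete. We add a variant in which the
nodes have no information about $n$. They keep replaying their links, and time
is counted until the last required rumor is delivered.

\begin{proposition}
Without knowledge of $n$, deterministic gossip solves the $k$-local broadcast
problem within $2(k\log n+\log^2 n)$ rounds if $k\le\log n+1$, and within
$8k\log n+4\log^2 n$ rounds for every $k$.
\end{proposition}

\begin{proof}
Let $L=\log n$. Remove the loop bound from Algorithm 2, and let every node also
keep and forward a second set of rumors that is never reset. The proof of
Lemma~\ref{lem:one} works for every $i\ge L$, so the second sets solve the
problem after any $k$ sweeps of index at least $L$. Sweep $L+k-1$ ends after
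$(L+k-1)(L+k)$ rounds, and this is at most $2L(L+k)$ if $k\le L+1$.

For general $k$, execute the last line of Algorithm 2 a total of $k$ times
whenever $i$ is a power of two. This does not affect the links. Some power of
two $\lambda$ satisfies $L\le\lambda<2L$, and iteration $\lambda$ ends after
$\lambda(\lambda+1)+2(k-1)(2\lambda-1)\le4L^2+8kL$ rounds.
\end{proof}

\section{Conclusion}

Haeupler's theorem follows from two facts: a palindromic schedule connects two
nodes exactly when their sets intersect, and the size of a disjoint union is
the sum of the sizes. For Algorithm 2 this analysis is exact. On the hypercube
every node may choose its $i$th link along dimension $i$. Then $S_i(v)$ is a
subcube with exactly $2^i$ nodes, and all $\log n$ iterations are needed.

Whether $1$-local broadcast can be solved in $o(\log^2 n)$ rounds was asked
in~\cite{H}, and our argument does not settle it. It does show where the time
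goes. The last sweep alone solves the problem in $2\log n$ rounds, and all the
earlier sweeps serve only to let each node find a neighbor whose set is
disjoint from its own.

\end{document}
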